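\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title[Interval splitting with choice]{A maximum principle proof of equidistribution\\ for interval splitting with choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the $\Psi$-process is almost surely equidistributed whenever $\Psi\in C^1[0,1]$ and $\Psi(u)<1$ for $u<1$. This contains Junge's theorem and its later generalization by Maillard and Paquette. The proof consists of a packing bound, one martingale estimate and a maximum principle. It does not use the limiting distribution of interval lengths.
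\end{abstract}

\maketitle

\section{Introduction}

Let $\Psi$ be the distribution function of a probability measure on $(0,1]$. The \emph{$\Psi$-process} starts from any partition $\cP_0$ of $[0,1]$ into finitely many intervals of positive length. Given the partition $\cP_n$, put
\[
A_n(x)=\sum_{I\in\cP_n,\ |I|\le x}|I|.
\]
Draw $U_{n+1}$ with distribution function $\Psi$ and $V_{n+1}$ uniformly from $(0,1)$, independently of each other and of the past. Let $\ell$ be the length with $A_n(\ell-)<U_{n+1}\le A_n(\ell)$. Choose an interval of length $\ell$, uniformly if there are several, and cut it at relative position $V_{n+1}$. Call the cut point $X_{n+1}$ and the new partition $\cP_{n+1}$. The process is \emph{equidistributed} if
\[
\tfrac1n\#\{k\le n: X_k\le\alpha\}\longrightarrow\alpha\qquad\text{for all }\alpha\in[0,1].
\]
The choices $\Psi(u)=u^k$ and $\Psi(u)=1-(1-u)^k$ give the max-$k$ and min-$k$ processes: of $k$ uniform candidate points, keep one that lies in the longest, respectively shortest, interval. The continuous-time version in \cite{J,MP2} is the same sequence of points with Poisson arrival times.

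\subsection*{Previous results}
Maillard and Paquette \cite{MP1} introduced the process, motivated by a question of Benjamini. They assumed that $\Psi$ is continuous and that, for some $c>0$ and $\kappa\ge1$,
\begin{equation}\tag{D}
1-\Psi(u)\ge c(1-u)^\kappa\qquad(0<u<1).
\end{equation}
They proved that $A_n(x/n)$ converges almost surely to an absolutely continuous distribution function $F=F^\Psi$, characterized by
\begin{equation}\label{eq:F}
F'(z)=z\int_z^\infty y^{-1}\,d\Psi(F(y)),
\end{equation}
and they conjectured equidistribution.

Junge \cite[Theorem 1]{J} proved almost sure equidistribution when $\Psi\in C^2$ and, with $\psi=\Psi'$ and some $\delta\in(0,1]$,
\begin{equation}\label{eq:J}
|z\psi'(F(z))F'(z)-\psi(F(z))|\le(2-\delta)\,\psi(F(z))\qquad(z\ge0).
\end{equation}
This covers the max-$2$ process. The best previous result that I know of is due to Maillard and Paquette \cite[Theorem 1.4]{MP2}, and requires only $\Psi\in C^1[0,1]$ and (D). That paper also corrects the drift formula used in \cite{J}.

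Both proofs start from the convergence theorem of \cite{MP1} and use compactness in a space of function-valued paths to reach a linear evolution equation. Junge shows that this evolution contracts a weighted norm under \eqref{eq:J}. Maillard and Paquette construct an associated piecewise deterministic Markov process, develop its semigroup theory and prove that it is ergodic.

\subsection*{What is new}
We give a direct, elementary proof of the following statement.

\begin{theorem}\label{thm:main}
Suppose that $\Psi\in C^1[0,1]$ and that $\Psi(u)<1$ for all $u<1$. Then, from any initial partition, the $\Psi$-process is almost surely equidistributed.
\end{theorem}

This contains the theorem of \cite{MP2}, since (D) implies $\Psi(u)<1$ for $u<1$. It contains Junge's theorem whether or not (D) is counted among his hypotheses, because the existence of the distribution function $F$ in \eqref{eq:J} already implies our condition. Indeed, if $\Psi(u_0)=1$ with $u_0<1$, choose $z_0$ with $F(z_0)=u_0$. Then \eqref{eq:F} gives $F'=0$ on $(z_0,\infty)$, contradicting $F(\infty)=1$. Our condition is also necessary for equidistribution; see the final remark.

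The proof uses no result from \cite{MP1,J,MP2}, and it involves no limiting distribution, limiting equation or auxiliary Markov process. Its only outside ingredients are the strong law of large numbers for bounded martingale differences, Kolmogorov's maximal inequality, the Borel--Cantelli lemma and polynomial approximation.

The function $A_n$ and the computation of its drift come from \cite{MP1}, and the idea of restricting it to $[0,\alpha]$ comes from \cite{J}. Counting the cuts made in intervals above a given length is in the spirit of van Zwet's treatment of Kakutani's process \cite{vZ}. The new ingredients are the combination $W_n$ in \eqref{eq:W}, in whose drift all long intervals cancel, and the maximum principle that it yields.

\section{Notation and reduction}

Let $\psi=\Psi'$, let $K=\max\psi$, and let $\omega$ be the modulus of continuity of $\psi$. Write $\cF_n$ for the history up to step $n$. Given $\cF_n$, an interval $I\in\cP_n$ is cut with probability $|I|\,r_n(I)$, where
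\begin{equation}\label{eq:r}
r_n(I)=\text{the mean of $\psi$ over }\big(A_n(|I|-),\,A_n(|I|)\big].
\end{equation}
(If $j$ intervals have length $|I|$, this segment has length $j|I|$.) Thus $0\le r_n(I)\le K$.

Fix $\alpha\in(0,1)$. Let $f=\mathbf 1_{[0,\alpha]}-\alpha$, let $f_I$ be the mean of $f$ over $I$, and define
\[
D_n(x)=\sum_{I\in\cP_n,\ |I|\le x}|I|\,f_I .
\]
This measures how far $[0,\alpha]$ is from having its fair share of the intervals of length at most $x$. Since $|f|\le1$ and $\int_0^1 f=0$,
\begin{equation}\label{eq:dom}
|D_n(y)-D_n(x)|\le A_n(y)-A_n(x)\quad(x\le y),\qquad |D_n(x)|\le 1-A_n(x).
\end{equation}

\begin{proposition}\label{prop:D}
Almost surely, $\|D_n\|_\infty\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} from Proposition \ref{prop:D}]
Let $H_n$ be the function on $[0,1]$ that linearly interpolates the finitely many points $(A_n(x),D_n(x))$, $x\ge0$. Then $H_n(0)=H_n(1)=0$ and $\|H_n\|_\infty=\|D_n\|_\infty$. On $(A_n(\ell-),A_n(\ell))$, the slope of $H_n$ is the average of $f_I$ over the intervals of length $\ell$. So $|H_n'|\le1$, and \eqref{eq:r} gives
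\[
\E[f(X_{n+1})\mid\cF_n]=\sum_{I\in\cP_n}|I|\,r_n(I)f_I=\int_0^1\psi H_n'\,du .
\]
For any polynomial $p$, integration by parts bounds the absolute value of this integral by $\|\psi-p\|_\infty+\|p'\|_\infty\|D_n\|_\infty$. Hence $\E[f(X_{n+1})\mid\cF_n]\to0$ almost surely. The strong law for bounded martingale differences gives $\frac1n\sum_{k\le n}f(X_k)\to0$ almost surely. This is the required limit for $\alpha$. It holds simultaneously for all rational $\alpha$, and hence for all $\alpha$ by monotonicity.
\end{proof}

\section{Proof of Proposition \ref{prop:D}}

\subsection*{Step 1: long intervals have small total length}

\begin{lemma}\label{lem:pack}
For every $\eta\in(0,1)$ there is a constant $C>0$ such that, almost surely, $A_n(C/n)\ge1-\eta$ for all large $n$.
\end{lemma}

\begin{proof}
Call step $k$ \emph{good} if $U_k>1-\eta$ and $V_k\in[\frac13,\frac23]$. Steps are good independently, with probability $q=(1-\Psi(1-\eta))/3>0$.

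Suppose that $A_n(x)<1-\eta$. Since $A_k(x)$ is nondecreasing in $k$, every good step $k\le n$ cuts an interval longer than $x$. Its cut point is therefore at distance more than $x/3$ from $0$, from $1$ and from all earlier cut points. So at most $3/x$ of the first $n$ steps are good. For $C=4/q$ and $x=C/n$ this bound is $3qn/4$. By the strong law, almost surely this happens for only finitely many $n$.
\end{proof}

\subsection*{Step 2: a cancellation}
Fix $\eta\in(0,1)$ and take $C$ from Lemma \ref{lem:pack}. Then fix $\eps\in(0,\eta)$ so small that
\begin{equation}\label{eq:gamma}
\gamma:=2K\eps+2\omega(2\eps)\qquad\text{satisfies}\qquad 4C\gamma\,e^{2CK}\le\eta .
\end{equation}
Consider the grid $G=\{(1+\eps)^{j/2}:j\in\mathbb Z\}$. For $a\in G$, the letter $b$ always denotes the next grid point, so that $b^2=(1+\eps)a^2$ and $b\le(1+\eps)a\le2a$. Suppressing the dependence on $a$, define
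\begin{equation}\label{eq:W}
W_n=\frac{(1+\eps)D_n(a)-D_n(b)}{\eps}=D_n(a)-\frac{D_n(b)-D_n(a)}{\eps}.
\end{equation}
An interval longer than $x$ feeds $D_n(x)$ at a rate proportional to $x^2$, as we compute below, and the coefficients in \eqref{eq:W} are chosen to cancel such terms. What remains is a drift of $W_n$ towards $D_n(a)$, at rate at most $Kb$.

\begin{lemma}\label{lem:W}
Almost surely, for all sufficiently small $a\in G$ and all $0\le m\le n\le C/a$,
\begin{gather}
A_n(b)-A_n(a)\le2\eps,\label{eq:bin}\\
\Big|W_n-W_m-\sum_{k=m}^{n-1}b\,\psi(A_k(a))\big(D_k(a)-W_k\big)\Big|\le3C\gamma.\label{eq:relax}
\end{gather}
\end{lemma}

\begin{proof}
Cutting an interval of length at most $x$ changes neither $A_k(x)$ nor $D_k(x)$. If an interval $I$ with $|I|>x$ is cut, each of its two pieces has length uniform on $(0,|I|)$, so the mean increase of $A_k(x)$ is $2\int_0^x s\,ds/|I|=x^2/|I|$. If $f$ is constant on the interior of $I$, the change in $D_k(x)$ is $f_I$ times the change in $A_k(x)$. Therefore, with sums over $I\in\cP_k$,
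\begin{align*}
\E[A_{k+1}(x)-A_k(x)\mid\cF_k]&=x^2\sum_{|I|>x}r_k(I),\\
\E[D_{k+1}(x)-D_k(x)\mid\cF_k]&=x^2\sum_{|I|>x}r_k(I)f_I+e_k(x),\qquad |e_k(x)|\le2Kx^2 .
\end{align*}
The error $e_k(x)$ comes from the one interval, if any, that has $\alpha$ in its interior. Its true contribution and its term in the sum are each at most $Kx^2$ in absolute value.

The increments of $A_k(x)$ and $D_k(x)$ are at most $2x$ in absolute value. Up to time $2C/x$, the martingale part of either process thus has variance at most $8Cx$. By Kolmogorov's maximal inequality, the probability that its absolute value exceeds $x^{1/4}$ by that time is at most $8Cx^{1/2}$. This is summable over $x\in G\cap(0,1]$. Moreover, the errors $e_k(x)$ up to that time add up to $O(x)$, and $A_0(x)=D_0(x)=0$ for small $x$. By Borel--Cantelli, almost surely, as $x\to0$ in $G$ and uniformly in $n\le2C/x$,
\[
A_n(x)=x^2\sum_{k<n}\sum_{|I|>x}r_k(I)+o(1),\qquad
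D_n(x)=x^2\sum_{k<n}\sum_{|I|>x}r_k(I)f_I+o(1).
\]
Apply this with $x=a$ and $x=b$, noting that $C/a\le 2C/b$. Since $(1+\eps)a^2=b^2$, the intervals longer than $b$ cancel. Writing $B_k=\{I\in\cP_k:a<|I|\le b\}$, we obtain, uniformly in $n\le C/a$,
\begin{align}
(1+\eps)A_n(a)-A_n(b)&=b^2\sum_{k<n}\sum_{I\in B_k}r_k(I)+o(1),\label{eq:cA}\\
W_n&=\frac{b^2}{\eps}\sum_{k<n}\sum_{I\in B_k}r_k(I)f_I+o(1).\label{eq:cW}
\end{align}
The sum in \eqref{eq:cA} is nonnegative, so $A_n(b)-A_n(a)\le\eps A_n(a)+o(1)$. This proves \eqref{eq:bin}.

Now let $k\le C/a$ and put $\psi_k=\psi(A_k(a))$. For $I\in B_k$, \eqref{eq:r} and \eqref{eq:bin} give $|r_k(I)-\psi_k|\le\omega(2\eps)$. Also $0\le b-|I|\le\eps|I|$. Hence
\[
\big|\,b\,r_k(I)-|I|\psi_k\big|\le\big(K\eps+\omega(2\eps)\big)|I|=\tfrac12\gamma|I| .
\]
We have $\sum_{I\in B_k}|I|\le2\eps$ by \eqref{eq:bin}, and $\sum_{I\in B_k}|I|f_I=\eps(D_k(a)-W_k)$ by \eqref{eq:W}. It follows that
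\[
\Big|\frac{b^2}{\eps}\sum_{I\in B_k}r_k(I)f_I-b\,\psi_k\big(D_k(a)-W_k\big)\Big|\le b\gamma .
\]
Sum over $m\le k<n$ and use \eqref{eq:cW}. Since $nb\le2C$, the left side of \eqref{eq:relax} is at most $2C\gamma+o(1)$, which is less than $3C\gamma$ for small $a$.
\end{proof}

\subsection*{Step 3: the maximum principle}
Fix an outcome for which the conclusions of Lemmas \ref{lem:pack} and \ref{lem:W} hold. The rest of the argument is deterministic. We claim that
\[
\Delta:=\limsup_{n\to\infty}\ \max_{x\in G}|D_n(x)|\le\eta .
\]
(The maximum exists because $D_n$ takes finitely many values.) The idea is that $W$ starts at $0$ and drifts, at a bounded total rate, towards values that are at most $\Delta$. So it must fall short of $\Delta$. But at a maximum point of $D_n$, formula \eqref{eq:W} shows that $W_n\ge D_n(a)$.

Suppose that $\Delta>\eta$. Let $a=a_n\in G$ maximize $|D_n|$ on $G$, and let $n\to\infty$ along a subsequence on which $|D_n(a)|\to\Delta$. Inequality \eqref{eq:relax} is unchanged when $D$ and $W$ both change sign, so we may assume that $D_n(a)\to\Delta$. For large $n$ we have $1-A_n(a)>\eta$ by \eqref{eq:dom}, so $a<C/n$ by Lemma \ref{lem:pack}. Thus $a\to0$, Lemma \ref{lem:W} applies up to time $n$, and $b\le2C/n$. We also have the following three facts.
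\begin{enumerate}
\item[(i)] $W_0=0$ for large $n$, because $b\to0$.
\item[(ii)] $W_n\ge D_n(a)=\Delta+o(1)$, because $D_n(b)\le D_n(a)$.
\item[(iii)] $\sup_k D_k(a)\le\Delta+o(1)$. Indeed, given $\theta>0$, we have $\max_G|D_k|\le\Delta+\theta$ for all but finitely many $k$. For those finitely many $k$, we have $D_k(a)=0$ once $a$ is small.
\end{enumerate}
Put $Y_k=\max(\Delta-W_k,0)$. By (iii), $D_k(a)-W_k\le Y_k+o(1)$ uniformly in $k$. By (ii), $\Delta-W_m\le W_n-W_m+o(1)$ uniformly in $m$. The coefficients $b\,\psi(A_k(a))$ in \eqref{eq:relax} lie in $[0,2CK/n]$. So for large $n$,
\[
Y_m\le Z_m:=4C\gamma+\frac{2CK}{n}\sum_{k=m}^{n-1}Y_k\qquad(0\le m\le n).
\]
We now run Gronwall's argument backwards in time. We have $Z_n=4C\gamma$ and
$Z_m-Z_{m+1}=\frac{2CK}{n}Y_m\le\frac{2CK}{n}Z_m$. Together with (i), this gives
\[
\Delta=Y_0\le Z_0\le4C\gamma\Big(1-\frac{2CK}{n}\Big)^{-n}\longrightarrow4C\gamma\,e^{2CK}\le\eta ,
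\]
where the last inequality is \eqref{eq:gamma}. This contradiction proves the claim.

It remains to pass from the grid to all lengths. Let $n$ be large. If $x\ge C/n$, then $|D_n(x)|\le\eta$ by \eqref{eq:dom} and Lemma \ref{lem:pack}. If $0<x<C/n$, take $a\in G$ with $a\le x<b$. Then $|D_n(x)|\le|D_n(a)|+2\eps$ by \eqref{eq:dom} and \eqref{eq:bin}. Hence, almost surely,
\[
\limsup_{n\to\infty}\|D_n\|_\infty\le\eta+2\eps\le3\eta .
\]
Letting $\eta\to0$ along a sequence proves Proposition \ref{prop:D}, and with it Theorem \ref{thm:main}. \qed

\begin{remark}
The condition $\Psi(u)<1$ for $u<1$ is necessary, because of an obstruction noted in \cite{MP2}. Suppose that $\Psi(u_0)=1$ for some $u_0<1$. Almost surely, $U_k\le u_0$ for all $k$, and every newly created interval has a length different from all the others. If the points were equidistributed, the maximal length would tend to $0$. At some time there would then be a unique longest interval, of length at most $1-u_0$. It can be selected only when $U_k>u_0$, so it would never be cut, a contradiction. Thus, for $\Psi\in C^1[0,1]$, the $\Psi$-process is almost surely equidistributed if and only if $\Psi(u)<1$ for all $u<1$.
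\end{remark}

\end{document}
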